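\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{ON CANONICAL LIFTINGS OF PRYM VARIETIES AND OF INTERMEDIATE JACOBIANS OF CUBIC THREEFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in every odd characteristic $p$ the canonical lifting
of a general Prym variety of dimension at least $6$ is not a Prym
variety, even modulo $p^2$. We prove the corresponding statements for
ramified double covers and for cubic threefolds, and we treat \'etale
cyclic covers of any degree prime to $p$. The proofs use the
obstruction of Dwork and Ogus, reformulated as a condition on the
$\Fp$-linear relations among products of logarithmic forms.
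\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let
$W$ be its ring of Witt vectors and put $W_2=W/p^2W$. By the theory
of Serre and Tate, an ordinary abelian variety over $k$ has a
\emph{canonical lifting} to $W$, to which all of its endomorphisms
and polarizations extend \cite{Ka}. One would like to know whether
this lifting respects the geometric origin of the abelian variety.
For Jacobians it does not, as was shown by Dwork and Ogus \cite{DO}
and by Oort and Sekiguchi \cite{OSe}. Dwork and Ogus found that for a
general curve of genus at least $4$ the failure occurs at the first
possible step, over $W_2$. Their obstruction was later applied to
cyclic and abelian covers of the line in \cite{dJN}, \cite{Mo2} and
\cite{MZ}. There it is evaluated by means of explicit Hasse--Witt
matrices, at a prime chosen for the purpose.

After Jacobians, the classical sources of polarized abelian varieties
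are Prym varieties and intermediate Jacobians of cubic threefolds.
For them one can ask the same thing.

\head{Question.} Fix $p$. Is the canonical lifting to $W_2$ of a
general Prym variety again a Prym variety? Is the canonical lifting
to $W_2$ of the intermediate Jacobian of a general cubic threefold
again the intermediate Jacobian of a cubic threefold?

\medskip

We know of no earlier answer. Over $W$ itself, a negative answer can
be deduced from a theorem of Moonen \cite{Mo1} as soon as the locus
in question is not a Shimura subvariety, but this does not tell at
which power of $p$ the canonical lifting leaves the locus. Over
$\mathbb{C}$, the second fundamental form of the Prym locus and the
Shimura curves in it are studied in \cite{CF} and \cite{CFGP}.
Results in characteristic zero do not decide the question at a given
prime.

\head{Structure of the paper and main results.} Section 2 introduces
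the families and recalls what we need from Serre--Tate theory. In
Section 3 we list, in Table 1, the types of covers that have at least
as many moduli as the Shimura variety of PEL type containing their
Prym varieties. For these no obstruction is to be expected. Section 4
contains our criterion, Proposition 4.2: if canonical liftings stay
in a family modulo $p^2$, then the kernel of the Kodaira--Spencer map
is defined over $\Fp$ in a basis of logarithmic forms. Section 5
shows how to test this on curves with rational components, with no
Hasse--Witt matrix to compute.

The main results are in Section 6. Theorem 6.1.1 gives a negative
answer to the first question for every odd $p$ and every type of
double cover, ramified or not, outside Table 1. For \'etale double
covers these are the Prym varieties of dimension at least $6$.
Theorem 6.2.1 concerns \'etale cyclic covers of degree $N\geq 3$ and
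every prime $p\nmid N$, including $p=2$. It says that outside Table 1
no lifting of a general cover to $W_2$ induces the canonical lifting
of its Prym variety. Theorem 6.3.1 gives a negative answer to the
second question for every odd $p$. All three theorems are about a
dense open set of the moduli space, and we do not determine its
complement. We also do not treat double covers or cubic threefolds in
characteristic $2$.

\section{Prym varieties and their families}

\subsection{Covers and their moduli}

Let $N\geq 2$ be prime to $p$ and let $G=\mathbb{Z}/N\mathbb{Z}$. A
\emph{cover of type $(g,N,r)$} is a connected $G$-cover $Y\to C$ of a
smooth projective curve of genus $g$ with $2r$ branch points. We
always assume that $r=0$ or $N=2$. The Prym variety $P$ is the
identity component of the kernel of the norm $J(Y)\to J(C)$. We give
it the induced polarization, whose degree is prime to $p$. Put
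\[
n=\dim P=(N-1)(g-1)+r,\qquad d=3g-3+2r,
\]
and assume $n\geq 1$. Covers of a given type form a smooth
Deligne--Mumford stack $\mathcal{R}$ of relative dimension $d$ over
$W$.

\head{Remark 2.1.1.} The special fiber of $\mathcal{R}$ is
irreducible. For $r=0$ this follows from the irreducibility of the
moduli space of curves with symplectic level $N$ structure \cite{DM}.
For $r>0$ a cover is a triple $(C,B,\eta)$ with $B$ a reduced divisor
and $\eta^2\cong\mathcal{O}(B)$. For fixed $C$ these are parametrized
by an open subset of the pull-back of
$2:\mathrm{Pic}^r(C)\to\mathrm{Pic}^{2r}(C)$ to $C^{2r}$. This
pull-back is connected because $\pi_1(C)$ surjects onto
$\pi_1(J(C))$.

\medskip

For any connected nodal curve $Y$ with an action of $G$, over an
algebraically closed extension of $k$, let
\[
H(Y)=\Big\{\omega\in H^0(Y,\omega_Y):\sum_{\gamma\in G}\gamma^*\omega=0\Big\}.
\]
This is the sum of the eigenspaces for the non-trivial characters of
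$G$. For smooth $Y$ it is $H^0(P,\Omega^1)$, and $P$ is ordinary if
and only if the Cartier operator is bijective on it. Define
\[
\mu:\Sym^2H(Y)\to H^0(Y,\omega_Y^{\otimes 2})^G,\qquad
\mu(\omega\cdot\omega')=\sum_{\gamma\in G}\gamma^*(\omega\omega').
\]
For smooth $Y$ the target is the cotangent space of the special fiber
of $\mathcal{R}$. The codifferential of the Torelli map is
multiplication of forms \cite{OSt}, and $P$ is a factor of $J(Y)$ up
to an isogeny of degree prime to $p$. Hence $\mu$ is, up to a
non-zero constant, the codifferential of the Prym map.

\subsection{Logarithmic forms and Serre--Tate parameters}

Let $Z$ be a smooth $W$-scheme with irreducible special fiber $Z_0$.
Let $P\to Z$ be an abelian scheme with a polarization of degree prime
to $p$. For a geometric point $z$ of $Z_0$ put
$H_z=H^0(P_z,\Omega^1)$ and let
\[
\kappa_z:\Sym^2H_z\to\Omega^1_{Z_0}\otimes k(z)
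\]
be the Kodaira--Spencer map. If $P_z$ is ordinary, the forms fixed by
the Cartier operator make up an $\Fp$-vector space $V_z$ with
$V_z\otimes k(z)=H_z$. We call them \emph{logarithmic}, and we set
\[
\rho(z)=\dim_{\Fp}\kappa_z\big(\Sym^2_{\Fp}V_z\big).
\]
This is a dimension over $\Fp$, so it may exceed $\dim Z_0$.

Let $z\in Z(k)$ be an ordinary point and $T=T_pP_z(k)$. We use the
following facts from \cite[Theorems 2.1 and 3.7.1]{Ka}.

\begin{itemize}
\item[(ST1)] Polarized liftings of $P_z$ to an Artin local
$W$-algebra $R$ with residue field $k$ correspond functorially to
symmetric bilinear forms $q:T\times T\to 1+\mathfrak{m}_R$. The form
$q$ is the class of the connected-\'etale sequence of the
$p$-divisible group. The canonical lifting is the one with $q=1$.
\item[(ST2)] There is a natural isomorphism $T/pT\to V_z$,
$\alpha\mapsto\omega_\alpha$. If $q$ is the form attached to $P$ over
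the completed local ring of $Z$ at $z$, then
$\kappa(\omega_\alpha\cdot\omega_\beta)=\dlog q(\alpha,\beta)$, up to
a sign depending only on conventions.
\end{itemize}

Following \cite{DO}, we call $z\in Z(k)$ \emph{pre-canonical} if
$P_z$ is ordinary and $z$ lifts to a point $\tilde z\in Z(W_2)$ such
that $P_{\tilde z}$ is the canonical lifting of $P_z$. Taking for $Z$
an \'etale chart of $\mathcal{R}$, we get the notion of a
pre-canonical cover.

\section{Examples of pre-canonical covers}

The Prym varieties of a given type lie on a Shimura variety of PEL
type of dimension $s=\dim(\Sym^2H(Y))^G$. We compute $s$ by pairing
each eigenspace with the opposite one, as in \cite{Mo2} and
\cite[Lemma 2.2.1]{MZ}. For $N=2$ we get $s=n(n+1)/2$. For $r=0$
every non-trivial eigenspace has dimension $g-1$, so
\[
s=\frac{N-1}{2}(g-1)^2\quad(N\text{ odd}),\qquad
s=\frac{N-2}{2}(g-1)^2+\frac{g(g-1)}{2}\quad(N\text{ even}).
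\]
The types with $s\leq d$ are those of Table 1.

\begin{table}[h]
\caption{Types of covers with $s\leq d$.}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$N$ & $r$ & $g$\\
\hline
$2$ & $0$ & $2\leq g\leq 6$\\
\hline
$2$ & $1$ & $1\leq g\leq 4$\\
\hline
$2$ & $2$ & $0\leq g\leq 3$\\
\hline
$2$ & $3$ & $0\leq g\leq 1$\\
\hline
$3$ & $0$ & $2\leq g\leq 4$\\
\hline
$4,5,6,7$ & $0$ & $2$\\
\hline
\end{tabular}
\end{center}
\end{table}

\head{Proposition 3.1.} A cover with ordinary Prym variety is
pre-canonical if $\mu$ is injective on $(\Sym^2H(Y))^G$.

\head{Proof.} Choose any lifting of the cover to $W_2$ and write its
Serre--Tate form as $q=1+pe$. By (ST1), $e$ is a $G$-invariant
symmetric $k$-valued form on $T/pT$, that is, a $G$-invariant linear
form on $\Sym^2H(Y)$. The liftings of the cover form a torsor under
the tangent space. By (ST2), moving the lifting by a tangent vector
$v$ changes $e$ by $\pm v\circ\kappa$. By hypothesis every
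$G$-invariant linear form is of this shape, so we can arrange that
$e=0$. \eop

In characteristic zero the Prym map is dominant for \'etale double
covers with $g\leq 6$ \cite{Be1}. For these types the hypothesis
therefore holds generically for all but finitely many $p$. So the
bound $g\geq 7$ for \'etale covers in Theorem 6.1.1 cannot be
lowered.

\section{The obstruction modulo $p^2$}

Dwork and Ogus differentiate their obstruction and identify the
result with a composite of the Cartier operator and the
Kodaira--Spencer map. The next lemma is this idea written in
multiplicative coordinates, using a $p$-derivation as in \cite{Bu}.
We give the proof in full, and it is valid for $p=2$.

\head{Lemma 4.1.} Let $Z$ be a smooth $W_2$-scheme with irreducible
special fiber $Z_0$, and let $K=k(Z_0)$. Let $q_1,\dots,q_m$ be units
on $Z$, and let $\theta_i$ be the reduction of $\dlog q_i$ modulo
$p$. Suppose that a dense set of points of $Z_0(k)$ have a lifting
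$\tilde z\in Z(W_2)$ at which all the $q_i(\tilde z)$ are
Teichm\"uller representatives. Then the space
\[
\Lambda=\Big\{(c_i)\in K^m:\sum_i c_i\theta_i=0\Big\}
\]
has a basis in $\Fp^m$.

\head{Proof.} After shrinking $Z$ we may assume that it is affine,
with \'etale coordinates $t_j$. Write $\theta_i=\sum_ja_{ij}dt_j$.
Let $\sigma$ be the Frobenius of $W_2$ and let $\varphi$ be the
$\sigma$-linear lifting of Frobenius with $\varphi(t_j)=t_j^p$.
Define functions $\delta_i$ on $Z_0$ by
\begin{equation}\label{delta}
\varphi(q_i)=q_i^p(1+p\delta_i).
\end{equation}

For $z\in Z(k)$ let $z^*$ be the lifting with Teichm\"uller
coordinates. Then $\varphi(f)(z^*)=\sigma(f(z^*))$ for every function
$f$. Write $q_i(z^*)=[q_i(z)](1+pe_i)$ with $e_i\in k$. Since
$(1+pe_i)^p=1$, evaluating (\ref{delta}) at $z^*$ gives
$e_i^p=\delta_i(z)$. Any other lifting has coordinates
$t_j(z^*)+pv_j$, and this replaces $e_i$ by
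$e_i+\sum_ja_{ij}(z)v_j$. So a lifting as in the statement exists if
and only if the system
\[
\delta_i(z)+\sum_ja_{ij}(z)^pv_j^p=0\qquad(1\leq i\leq m)
\]
has a solution. This happens on a dense set. Hence adjoining the
column $(\delta_i)$ to the matrix $(a_{ij}^p)$ does not raise its
rank over $K$, and $\delta_i=\sum_ja_{ij}^pu_j$ for some $u_j\in K$.

Now take the logarithmic derivative of (\ref{delta}) and divide by
$p$. This gives $\sum_ja_{ij}^pt_j^{p-1}dt_j=\theta_i+d\delta_i$, so
\[
\theta_i=\sum_ja_{ij}^p\,\big(t_j^{p-1}dt_j-du_j\big).
\]
If $c\in\Lambda$, then $\sum_ic_i^pa_{ij}^p=0$ for every $j$, and the
last formula shows that $c^{(p)}=(c_i^p)$ lies in $\Lambda$. Let $c$
belong to the reduced echelon basis of $\Lambda$. Then $c^{(p)}-c$ is
an element of $\Lambda$ whose pivot coordinates all vanish. So it is
zero, and $c\in\Fp^m$. \eop

\head{Proposition 4.2.} In the setting of 2.2, suppose that the
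pre-canonical points are dense in $Z_0$. Then:
\begin{itemize}
\item[(a)] $\rho(z)\leq\dim Z_0$ at every ordinary geometric point
$z$ of $Z_0$;
\item[(b)] for $z$ in a dense open subset of $Z_0$, the kernel of
$\kappa_z$ is spanned by elements of $\Sym^2_{\Fp}V_z$.
\end{itemize}

\head{Proof.} Work over $W_2$, and let $Z'$ be a connected finite
\'etale cover of the ordinary locus over which the \'etale quotient
of $P[p]$ has a basis $\alpha_1,\dots,\alpha_n$. Pre-canonical points
are dense in $Z'_0$. By the Weil pairing, $P[p]$ is an extension of
$(\mathbb{Z}/p)^n$ by $\mu_p^n$, and so it is described by $n^2$
torsors under $\mu_p$. On a dense open subset of $Z'$ these are the
Kummer torsors of units $q_{ij}$. By (ST1), at every $k$-point of
this open set the $q_{ij}$ agree with the Serre--Tate parameters up
to $p$-th powers.

The $p$-th powers in $W_2^\times$ are the Teichm\"uller
representatives. Hence all the $q_{ij}(\tilde z)$ are Teichm\"uller
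representatives when $P_{\tilde z}$ is the canonical lifting. By
(ST2), $\dlog q_{ij}$ reduces to $\pm\theta_{ij}$, where
$\theta_{ij}=\kappa(\omega_{\alpha_i}\cdot\omega_{\alpha_j})$ is a
$1$-form defined on all of $Z'_0$.

Let $\Lambda_0$ be the space of $\Fp$-linear relations among the
forms $\theta_{ij}$, $i\leq j$. By Lemma 4.1 the generic rank of
$\kappa$ equals $n(n+1)/2-\dim_{\Fp}\Lambda_0$. This number is thus
at most $\dim Z_0$. The relations in $\Lambda_0$ hold at every point
of $Z'_0$, which proves (a). They span $\ker\kappa_z$ wherever
$\kappa$ has its generic rank, which proves (b). \eop

\section{Products of logarithmic forms}

Let $\mathbb{F}\subset k$ be the algebraic closure of $\Fp$. Let $K$
be an algebraically closed extension of $k$, and let $S\subset K$ be
a finite set of elements algebraically independent over $\mathbb{F}$.
For $a\in S$ put $e_a=dx/(x-a)$, and let $E$ be the
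$\mathbb{F}$-vector space with basis $(e_a)_{a\in S}$.

\head{Lemma 5.1.} Multiplication maps $\Sym^2_{\mathbb{F}}E$
injectively into the rational quadratic differentials on
$\mathbb{P}^1_K$.

\head{Proof.} Suppose $\sum c_{ab}\,e_ae_b=0$, where the sum is over
unordered pairs and $c_{ab}\in\mathbb{F}$. The double pole at $a$
gives $c_{aa}=0$. The simple pole at $a$ then gives
$\sum_{b\neq a}c_{ab}/(a-b)=0$. This is an identity of rational
functions in independent variables over $\mathbb{F}$, and only one
term has a pole along $a=b$. So $c_{ab}=0$. \eop

Let $Y_0$ be a connected nodal $G$-curve over $K$ whose components
are all rational. A section of $\omega_{Y_0}$ is determined by its
residues at the nodes, and the Cartier operator replaces these
residues by their $p$-th roots. It is therefore bijective. Its fixed
space $V(Y_0)\subset H(Y_0)$ consists of the forms with residues in
$\Fp$, and $V(Y_0)\otimes\mathbb{F}$ consists of those with residues
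in $\mathbb{F}$. Put $\rho(Y_0)=\dim_{\Fp}\mu(\Sym^2_{\Fp}V(Y_0))$.

\head{Lemma 5.2.} Suppose that $Y_0$ has a $G$-equivariant smoothing
over $K[[t]]$ whose generic fiber is a cover of type $(g,N,r)$. Then
$\dim_{\Fp}V(Y_0)=n$, and a general cover of this type has ordinary
Prym variety. If moreover $\rho(Y_0)>d$, then the pre-canonical
covers of this type are not dense.

\head{Proof.} Let $\mathcal{H}$ be the trace zero summand of the
module of sections of the relative dualizing sheaf. It is free of
rank $n$ and its formation commutes with base change. The Cartier
operator is a linear map
$\mathcal{C}:\mathcal{H}\to\mathrm{Fr}^*\mathcal{H}$. It is an
isomorphism modulo $t$, hence an isomorphism. So the Prym variety of
the generic fiber is ordinary, and by Remark 2.1.1 so is that of a
general cover.

The equation $\mathcal{C}\omega=1\otimes\omega$ defines a finite
\'etale scheme of degree $p^n$ over $K[[t]]$, which is constant. Thus
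the logarithmic forms on the geometric generic fiber $z$ belong to
$\mathcal{H}$ and specialize bijectively to $V(Y_0)$. Any
$\Fp$-linear relation among their images under $\mu$ specializes as
well, so $\rho(z)\geq\rho(Y_0)$. If $\rho(Y_0)>d$, apply Proposition
4.2(a) to an \'etale chart of $\mathcal{R}$ through $z$ with
irreducible special fiber. \eop

\head{Construction 5.3.} Take
$S=\{a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_r\}$ and choose
$\nu_1,\dots,\nu_g\in G$, with $\nu_1=1$ if $g>0$. Take copies
$\mathbb{P}^1_j$ of the line, indexed by $j\in G$, and glue
$a_i\in\mathbb{P}^1_{j+\nu_i}$ to $b_i\in\mathbb{P}^1_j$ for all
$i,j$. The group $G$ permutes the copies. If $r>0$, so that $N=2$,
join the two copies of each $c_l$ by one more projective line. On
this line let $G$ act by an involution interchanging the two
attaching points. Call the resulting connected curve $Y_0$.

The quotient $Y_0/G$ is a nodal curve of arithmetic genus $g$. The
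cover is \'etale over its nodes and is tamely branched at $2r$ smooth
points. Smooth the quotient over $K[[t]]$ and extend the branch
points to sections. The tame cover extends, and this gives a
smoothing as in Lemma 5.2.

Suppose $r=0$, and let $\zeta\neq1$ be an $N$-th root of unity. The
corresponding eigenforms are those whose restriction to
$\mathbb{P}^1_j$ is $\zeta^j\theta$ for a single form $\theta$. The
residue conditions say that
\begin{equation}\label{eigen}
\theta=\sum_{i=1}^gw_i\,(e_{a_i}-\zeta^{\nu_i}e_{b_i}),\qquad
\sum_{i=1}^gw_i(1-\zeta^{\nu_i})=0.
\end{equation}
Let $E_\zeta\subset E$ be the space of such $\theta$ with all
$w_i\in\mathbb{F}$. For eigenforms given by $\theta\in E_\zeta$ and
$\theta'\in E_{\zeta^{-1}}$, the image of their product under $\mu$
restricts to $N\theta\theta'$ on $\mathbb{P}^1_0$. The
$\mathbb{F}$-span of an $\Fp$-space of dimension $\rho$ has dimension
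at most $\rho$. So Lemma 5.1 gives
\begin{equation}\label{bound}
\rho(Y_0)\ \geq\ \dim_{\mathbb{F}}\sum_{\zeta\neq1}E_\zeta\cdot E_{\zeta^{-1}},
\end{equation}
where the sum is formed in $\Sym^2_{\mathbb{F}}E$.

\section{Excluding canonical liftings}

\subsection{The case of double covers}

\head{Theorem 6.1.1.} Let $p$ be odd and let $(g,2,r)$ be a type not
in Table 1, for example $r=0$ and $g\geq7$. The Prym variety $P$ of a
general cover of this type over $k$ is ordinary. Its canonical
lifting to $W_2$ is not isomorphic, as a polarized abelian scheme, to
the Prym variety of any cover of this type over $W_2$.

\medskip

To exclude covers other than the liftings of the given one, we need
the Prym map to be generically finite in characteristic $p$. Over
$\mathbb{C}$ this follows from a theorem of Green and Lazarsfeld
\cite{GL}; see \cite{LO}. We check that their argument applies here.

\head{Lemma 6.1.2.} For a general cover as in Theorem 6.1.1, the map
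$\mu$ is surjective.

\head{Proof.} Let the cover be given by $(C,B,\eta)$ and put
$L=\omega_C\otimes\eta$. Up to a constant, $\mu$ is the
multiplication $\Sym^2H^0(L)\to H^0(L^2)$. If $r\geq3$, then
$\deg L\geq2g+1$ and this map is onto \cite{Mu}.

For $r=0,1,2$ we have $g\geq7,5,4$ respectively. The Brill--Noether
theorem holds in every characteristic \cite{Os}: on a general curve,
linear series of degree $e$ and dimension $h$ depend on at most
$g-(h+1)(g-e+h)$ parameters, and there are none if this number is
negative. In particular $C$ has Clifford index at least $3-r$.

Suppose $\mu$ is not onto. By Serre duality there is a non-split
extension $0\to\eta^{-1}\to\mathcal{E}\to L\to0$ in which every
section of $L$ lifts. Thus $\det\mathcal{E}=\omega_C$ and
$h^0(\mathcal{E})\geq g-1+r$. By \cite{Na}, $\mathcal{E}$ has a line
subbundle $A$ of degree at least $(\deg\mathcal{E}-g)/2$, so
$\deg A\geq3-r>0$. It follows that $A=L(-D)$ with $D$ effective, and
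$D\neq0$ because the extension does not split. From
$h^0(\mathcal{E})\leq h^0(A)+h^1(A)$ and Riemann--Roch we obtain
\[
\deg A-2h^0(A)+2\leq2-r,\qquad \deg D\leq2h^1(A).
\]
The first inequality forces $h^0(A)\geq2$, and then the bound on the
Clifford index forces $h^1(A)\leq1$. So $\deg D\leq2$ and
$h^0(\eta^{-1}(D))=h^1(A)=1$. Hence $\eta\cong\mathcal{O}(D-D')$ with
$D'$ effective, and $2D$ and $B+2D'$ are distinct linearly equivalent
divisors of degree at most $4$.

For $r=0$ this is impossible, since $C$ has gonality at least $5$.
For $r=1$ the system $|2D|$ is a base point free pencil of degree
$4$. Such pencils depend on at most one parameter, and each has
finitely many non-reduced members because $p$ is odd. So $B$ depends
on at most one parameter instead of two. For $r=2$ we have
$B\in|2D|$, and $\dim|2D|\leq1$ by Clifford's theorem. So $B$ depends
on at most three parameters instead of four. In both cases $B$ is not
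general. \eop

\head{Proof of Theorem 6.1.1.} Take $Y_0$ as in Construction 5.3,
with all $\nu_i=1$. An anti-invariant form that vanishes on
$\mathbb{P}^1_0$ vanishes on $\mathbb{P}^1_1$. It then has no
residues on the remaining lines, so it is zero. Restriction to
$\mathbb{P}^1_0$ therefore embeds $V(Y_0)$ in the $\Fp$-span of the
$e_a$. By Lemma 5.1, $\mu$ is injective on $\Sym^2_{\Fp}V(Y_0)$, and
\[
\rho(Y_0)=\frac{n(n+1)}{2}=s>d.
\]
By Lemma 5.2 a general Prym variety is ordinary, and the
pre-canonical covers lie in a closed substack of the special fiber of
dimension less than $d$. The closure of its image under the Prym map
also has dimension less than $d$. By Lemma 6.1.2 the whole image has
dimension $d$. So a general $P$ is not isomorphic to the Prym variety
of a pre-canonical cover, which is the assertion. \eop

\subsection{Cyclic covers of higher degree}

\head{Theorem 6.2.1.} Let $N\geq3$, let $p$ be any prime not dividing
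$N$, and let $(g,N,0)$ be a type not in Table 1. A general cover of
this type over $k$ has ordinary Prym variety and is not
pre-canonical.

\head{Proof.} Put $m=g-1$, so that $d=3m$. By Lemma 5.2 it suffices
to choose the $\nu_i$ so that the right hand side of (\ref{bound})
exceeds $3m$.

First let $g\geq3$, and take all $\nu_i=1$. For $w\in\mathbb{F}^g$
with $\sum w_i=0$, put $A(w)=\sum w_ie_{a_i}$ and
$B(w)=\sum w_ie_{b_i}$. By (\ref{eigen}), $E_\zeta$ is the
$m$-dimensional space of the forms $A(w)-\zeta B(w)$.

If $N=3$, then $m\geq4$. The spaces $E_\zeta$ and $E_{\zeta^{-1}}$
meet in zero, so their product has dimension $m^2>3m$.

If $N\geq4$, the sum in (\ref{bound}) contains
\[
A(w)A(w')+B(w)B(w')-\zeta\,B(w)A(w')-\zeta^{-1}A(w)B(w')
\]
for at least three values of $\zeta$. By Vandermonde's determinant it
contains all the $A(w)B(w')$ and all the $A(w)A(w')+B(w)B(w')$. These
span a space of dimension $m^2+m(m+1)/2$, which exceeds $3m$ for
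$m\geq2$.

It remains to treat $g=2$ and $N\geq8$. Take $(\nu_1,\nu_2)=(1,3)$
and put
\[
\alpha=e_{a_1}-e_{a_2},\qquad \beta=e_{a_1}-e_{b_1},\qquad
\gamma=e_{b_2}-e_{b_1}.
\]
These are linearly independent. The choice $w=(1+\zeta+\zeta^2,-1)$
in (\ref{eigen}) gives
$\theta_\zeta=\alpha+(\zeta+\zeta^2)\beta+\zeta^3\gamma\in E_\zeta$.
With $\tau_j=\zeta^j+\zeta^{-j}$ we find
\[
\theta_\zeta\theta_{\zeta^{-1}}=(\alpha^2+2\beta^2+\gamma^2)
+\tau_1(\alpha\beta+\beta^2+\beta\gamma)
+\tau_2(\alpha\beta+\beta\gamma)+\tau_3\,\alpha\gamma.
\]
The four quadratic forms on the right are linearly independent in
every characteristic. Each $\tau_j$ is a monic polynomial of degree
$j$ in $\tau_1$, and $\tau_1$ takes $\lfloor N/2\rfloor\geq4$ values
for $\zeta\neq1$. So the products span a space of dimension $4>3$.
\eop

\subsection{Cubic threefolds}

Let $p$ be odd. A cubic form in $u,v,x,y,z$ vanishing on the line
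$\ell=\{x=y=z=0\}$ can be written uniquely as
\[
F_M=(u,v,1)\,M\,(u,v,1)^t,\qquad
M=\begin{pmatrix} l_1&l_2&f_1\\ l_2&l_3&f_2\\ f_1&f_2&c\end{pmatrix},
\]
where the $l_i$, the $f_i$ and $c$ are forms in $x,y,z$ of degrees
$1$, $2$ and $3$. Let $Z$ be the open subscheme of the affine space
of these matrices over $W$ on which both the cubic $X=\{F_M=0\}$ and
the plane quintic $C=\{Q=0\}$, $Q=\det M$, are smooth. Its special
fiber is not empty.

The planes through $\ell$ cut $X$ in $\ell$ and a conic. The
components of the singular conics form a connected \'etale double
cover $Y\to C$. Its Prym variety has dimension $5$ and is the
\emph{intermediate Jacobian} $J(X)$ \cite{Be2}. This construction
works in families over $\mathbb{Z}[1/2]$, and the polarized abelian
scheme obtained does not depend on the line \cite{Ac}.

\head{Theorem 6.3.1.} Let $p$ be odd and let $X$ be a general cubic
threefold over $k$. Then $J(X)$ is ordinary. Its canonical lifting to
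$W_2$ is not isomorphic, as a polarized abelian scheme, to the
intermediate Jacobian of any smooth cubic threefold over $W_2$.

\medskip

This time we use part (b) of Proposition 4.2. For a cubic form $F$,
let $\partial F$ be the space of quadrics spanned by its partial
derivatives. Over $\mathbb{C}$ it is classical that $\partial F$ is
the conormal space to the locus of intermediate Jacobians and that it
determines a general $F$; see \cite{CG} and \cite{DS}. The next two
lemmas supply what we need of this in characteristic $p$.

\head{Lemma 6.3.2.} For a general cubic form $F$ in five variables
over $k$, the space $\partial F$ has dimension $5$, and no linear
change of coordinates carries it to a subspace defined over $\Fp$.

\head{Proof.} For a space $\Pi$ of quadrics, let $\Pi^+$ be the space
of cubic forms whose partial derivatives all lie in $\Pi$. If
$F=xyz+u^2v$, then $\partial F=\langle xy,xz,yz,uv,u^2\rangle$. In
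this case $(\partial F)^+$ is spanned by monomials, and since $p$ is
odd these are $xyz$, $u^2v$ and at most five cubes. By
semicontinuity, a general $F$ has $\dim\partial F=5$ and
$\dim(\partial F)^+\leq7$.

There are only finitely many subspaces $\Pi$ defined over $\Fp$. For
each of them with $\dim\Pi^+\leq7$, the set
$\mathrm{GL}_5\cdot\Pi^+=\mathrm{SL}_5\cdot\Pi^+$ has dimension at
most $24+7$. The space of cubic forms has dimension $35$, so a
general $F$ lies in none of these sets. \eop

\head{Lemma 6.3.3.} For general $M\in Z(k)$ there is an isomorphism
of $\langle u,v,x,y,z\rangle$ with $H(Y)$ under which the kernel of
$\kappa_M$ is $\partial F_M$.

\head{Proof.} Let $A_{ij}$ be the cofactors of $M$ and let
$I\subset k[x,y,z]$ be the ideal that they generate. For general $M$
the following hold.
\begin{itemize}
\item[(i)] The cubics $A_{13},A_{23},xA_{33},yA_{33},zA_{33}$ are
linearly independent.
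\item[(ii)] The part of $I$ of degree $4$ has dimension at least
$13$.
\item[(iii)] The ideal $I$ contains every form of degree $5$.
\end{itemize}
Indeed, these conditions are open on the whole space of matrices.
They hold for $(l_1,l_2,l_3)=(x,0,y)$, $f_1=f_2=z^2$, $c=x^3+y^3$,
where $I=(xy,xz^2,yz^2,x^4,y^4,z^4)$.

The two components of a singular conic meet $\ell$ at the roots of
$l_1u^2+2l_2uv+l_3v^2$. So there is an anti-invariant section $h$ of
$\mathcal{O}_Y(1)$ with $h^2=l_2^2-l_1l_3=-A_{33}$. Send
\[
u\mapsto hA_{13}/A_{33},\qquad v\mapsto hA_{23}/A_{33},\qquad
l\mapsto hl\quad(l\in\langle x,y,z\rangle).
\]
The matrix $(A_{ij})$ has rank one along $C$, so the squares of the
first two images are $-A_{11}$ and $-A_{22}$. All five images are
therefore regular anti-invariant sections of
$\mathcal{O}_Y(2)=\omega_Y$. By (i) they form a basis of $H(Y)$.

Identify $H^0(C,\omega_C^{\otimes2})$ with the space of quartic
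forms. Up to a constant, $\mu$ becomes the map $\mu'$ given by
\[
u^2,\ uv,\ v^2,\ ul,\ vl,\ ll'\ \longmapsto\
A_{11},\ A_{12},\ A_{22},\ A_{13}l,\ A_{23}l,\ A_{33}ll'.
\]
Its source has dimension $15$, so by (ii) its kernel has dimension at
most $2$. Expansion by cofactors shows that $\mu'$ kills
$\partial F_M/\partial u$ and $\partial F_M/\partial v$. Moreover
\[
\mu'\Big(\frac{\partial F_M}{\partial x}\Big)
=\sum_{i,j}A_{ij}\frac{\partial M_{ij}}{\partial x}=Q_x,
\]
and similarly for $y$ and $z$.

The map $\kappa_M$ is, up to a constant, $\mu'$ followed by the dual
of
\[
T_MZ_0\longrightarrow H^0(C,\mathcal{O}_C(5))\longrightarrow H^1(C,T_C).
\]
The first arrow sends $M'$ to $\sum A_{ij}M'_{ij}$, and it is onto by
(iii). By the normal bundle sequence and Serre duality, the
annihilator of the image of the second arrow is the image of
$H^0(C,\Omega^1_{\mathbb{P}^2}(2)|_C)$ in
$H^0(C,\omega_C^{\otimes2})$. Since
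$H^1(\Omega^1_{\mathbb{P}^2}(-3))=0$, that space of sections is
spanned by $y\,dz-z\,dy$, $z\,dx-x\,dz$ and $x\,dy-y\,dx$. Under the
residue isomorphism $\omega_C\cong\mathcal{O}_C(2)$ these map to
$Q_x$, $Q_y$ and $Q_z$. Hence
\[
\ker\kappa_M=\mu'^{-1}\langle Q_x,Q_y,Q_z\rangle.
\]
This space has dimension at most $5$ and contains $\partial F_M$.
Every cubic threefold contains a line, so for general $M$ the form
$F_M$ is general up to a change of coordinates. By Lemma 6.3.2,
$\dim\partial F_M=5$, and the two spaces are equal. \eop

\head{Proof of Theorem 6.3.1.} A general hypersurface is ordinary
\cite{Il}. So there is a smooth cubic threefold over a finite field
whose crystalline $H^3$ has only the slopes $1$ and $2$. In
$\ell$-adic cohomology, $H^3(X)(1)\cong H^1(J(X))$ by \cite{Be2}, and
the Frobenius eigenvalues in the two theories agree \cite{KM}. The
intermediate Jacobian of this cubic is thus ordinary, and so is that
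of a general one.

Suppose that pre-canonical points were dense in $Z_0$. By Proposition
4.2(b) and Lemma 6.3.3, for general $M$ a basis of logarithmic forms
would give coordinates in which $\partial F_M$ is defined over $\Fp$.
This contradicts Lemma 6.3.2. So a general $M$ is not pre-canonical.

The scheme of lines on a smooth cubic threefold is smooth over the
base \cite{AK}. Hence $\ell$ lifts to any lifting of $\{F_M=0\}$ over
$W_2$, and after a change of coordinates that lifting is given by a
point of $Z(W_2)$ above $M$. We obtain a dense
$\mathrm{GL}_5$-stable open set $U$ of smooth cubic forms over $k$,
no member of which has a lifting with canonical intermediate
Jacobian.

Smooth cubic forms have finite stabilizers \cite{MM}, so their orbits
have dimension $25$. The intermediate Jacobians of the smooth cubics
outside $U$ therefore form a set of dimension at most $34-25=9$. By
Lemma 6.3.3 the generic rank of $\kappa$ is $10$, so the intermediate
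Jacobian of a general cubic is not in this set. \eop

\end{document}
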